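\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bl}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\generate}{\textsc{Generate}}
\newcommand{\decode}{\textsc{Decode}}

\title{A Single Grand Coupling for Perfect Sampling of $q$-Colorings with $q>2.5\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coupling from the past (CFTP) turns a Markov chain into an exact sampler.
For proper $q$-colorings of $n$-vertex graphs of maximum degree $\Delta$,
[Ding, Liu, Yin, and Zhou, ICALP'26] gave a CFTP algorithm with expected running time
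$\tO(n\Delta^2)$ for $q>2.5\Delta+2\sqrt{(\log\Delta+1)\Delta}$.
Their proof combines three couplings, a linear program, the algorithmic Lov\'asz local lemma,
and two drift arguments.

We give a short, self-contained proof of this theorem, under the weaker condition $q>2.5\Delta$.
It uses one coupling, which updates a vertex together with some of its neighbors and records
nothing about those neighbors. One sweep of this coupling leaves at most two possible colors at
every vertex, and further sweeps leave one.
\end{abstract}

\maketitle

\section{Introduction}

Drawing a random proper coloring of a graph is a standard test case for sampling algorithms.
Let $G=(V,E)$ have $n$ vertices and maximum degree $\Delta$, and let
\[
\Omega=\{x\in[q]^V : x(u)\ne x(v)\text{ for all }\{u,v\}\in E\}
\]
be its set of proper $q$-colorings. The \emph{Glauber dynamics} walks on $\Omega$ by repeatedly
giving one vertex a random color that its neighbors do not use. Jerrum~\cite{Jer95} showed that
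for $q>2\Delta$ this walk quickly comes close to the uniform distribution $\pi$ on $\Omega$.
We are concerned with sampling from $\pi$ exactly.

\subsection{Coupling from the past and bounding chains}

A \emph{grand coupling} of a Markov chain is a random map $F:\Omega\to\Omega$ such that each $F(x)$
has the law of the chain run from $x$ for a fixed number of steps. The CFTP method of Propp and
Wilson~\cite{PW96} composes independent copies of $F$ backward in time until the composition is
constant. The constant value is an exact sample from the stationary distribution.

To recognize that a map is constant, Huber~\cite{Hub98} and H\"aggstr\"om and Nelander~\cite{HN99}
proposed \emph{bounding chains}. These keep at each vertex a list containing its color in every
trajectory, and they certify coalescence when all lists are singletons. Huber's chain is efficient
for $q>\Delta(\Delta+2)$. Bhandari and Chakraborty~\cite{BC20} reached $q>3\Delta$, and Jain, Sah,
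and Sawhney~\cite{JSS21} reached $q\ge(8/3+o(1))\Delta$. Ding, Liu, Yin, and Zhou~\cite{DLYZ26}
then obtained expected time $\tO(n\Delta^2)$ for $\Delta\ge3$ and
$q>2.5\Delta+2\sqrt{(\log\Delta+1)\Delta}$.

\subsection{Our results}

We give a simpler proof of the last result, and remove its lower-order term.

\begin{theorem}\label{thm:main}
Let $\Delta\ge1$ and $q>2.5\Delta$. A CFTP algorithm, based on a bounding chain for the Glauber
dynamics, samples exactly from the uniform distribution on the proper $q$-colorings of any
$n$-vertex graph of maximum degree $\Delta$ in expected time $\tO(n\Delta^2)$.
\end{theorem}

Here $\tO(\cdot)$ suppresses factors polylogarithmic in $n$ and $q$. The proof relies on no outside
result. The paper~\cite{DLYZ26} also has a separate lower bound, showing that single-site bounding
chains can fail to contract when $q<2.5\Delta-1$. We neither use nor reprove it.

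\subsection{Overview of conceptual and technical contributions}

We follow the plan of~\cite{BC20}: first bring every list down to size two, then down to size one.
The second task was solved for $q>2.5\Delta$ in~\cite{JSS21}. The difficulty lies in the first.

\medskip
\paragraph{\textbf{The obstacle}}
Suppose that we want a short list at $v$ while nothing is known about its neighbors.
The algorithms of~\cite{BC20,JSS21,DLYZ26} first update these neighbors with a coupling called
\textsc{Compress}, which gives each of them a list of $\Delta$ common colors and one more color.
Up to $2\Delta$ colors are then in doubt at $v$, too many for a list of size two when $q<3\Delta$.
To get around this, \cite{JSS21,DLYZ26} choose a balanced vertex subset by the local lemma and pass
through lists of size three. In~\cite{DLYZ26} these lists come from a linear program and are
shortened by an additional drift argument.

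\medskip
\paragraph{\textbf{Updating the neighbors without recording them}}
We also update the unknown neighbors before $v$, but we give them no lists. Averaged over their
updates, any one color is taken by them with probability at most $1/2$. The resulting law of the new
color of $v$ is flat enough to be realized with a list of size two. So we draw that list first,
then select the color of $v$ from it, and only then sample the neighbors, conditioned on that color.
The law in question is never computed, because two trial runs provide the coin needed for the
selection. With no unknown neighbors, the same coupling also performs the second task.

\subsection{Related work}

Several ingredients below are borrowed. The schedule of our first sweep, the use of a fallback color
that no neighbor's list contains, and the form of CFTP in Lemma~\ref{lem:cftp} come from~\cite{BC20}.
The treatment of isolated pairs, and the count of $3/2$ per list in~\eqref{eq:count}, adapt the
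\textsc{Disjoint} coupling of~\cite{JSS21}, which in turn builds on~\cite{Jer95}. Flipping a coin of
unknown bias from a bounded unbiased estimator is a standard device in the study of Bernoulli
factories~\cite[Lemma~2.1]{LKPR11}. Bounding the chance that updated neighbors avoid one given color
is also standard; see, for example,~\cite[Lemma~8]{Hub20}. What is new here is the joint coupling of
a vertex and its unknown neighbors in Lemma~\ref{lem:coupling}.

Exact samplers outside CFTP include the randomness recycler of Bhandari and Huber~\cite{BH25}, which
takes $O(n)$ expected steps for $q>3.637\Delta+1$, and the local sampler of Liu, Wang, and
Yin~\cite{LWY25}, which also uses a Bernoulli factory. A general reduction from rapid
mixing~\cite{GLMP24} allows fewer colors, with a larger polynomial running time.

\section{Preliminaries}

\subsection{Notation}
Put $m=q-\Delta$. Since $q>2.5\Delta$ is an integer, $m\ge(3\Delta+1)/2\ge2$.
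Write $\Gamma(v)$ for the neighborhood of $v$, and $x(W)$ for the set of colors that $x$ uses on
$W\subseteq V$. The set of colors \emph{available} at $v$ is $A_x(v)=[q]\setminus x(\Gamma(v))$,
and
\begin{equation}\label{eq:available}
m\le|A_x(v)|\le q\le2m .
\end{equation}
By sorting $x(\Gamma(v))$, we can count or uniformly sample these colors in expected time
$\tO(\Delta)$.

\subsection{Glauber dynamics}
A \emph{Glauber update} at $v$ replaces $x(v)$ by a uniform element of $A_x(v)$. It resamples one
coordinate from its conditional law under $\pi$, so it preserves $\pi$.

Fix an order on $V$. To \emph{refresh} $U\subseteq V$ is to perform one Glauber update at each
vertex of $U$, in this order. For $U\subseteq\Gamma(v)$, let $P_{v,U}$ be the transition kernel that
refreshes $U$ and then performs a Glauber update at $v$. It also preserves $\pi$.

\subsection{Bounding lists}
A \emph{list configuration} $\bl$ assigns a nonempty set $\bl(u)\subseteq[q]$ to each $u\in V$.
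A coloring $x\in\Omega$ is \emph{compatible} with $\bl$ if $x(u)\in\bl(u)$ for all $u$.

\section{Design of the Grand Coupling}\label{sec:coupling}

The coupling has a generating stage, which sees only the lists, and a decoding stage, which is run
once the actual coloring is known.

\begin{lemma}[Two-color coupling]\label{lem:coupling}
Fix $v\in V$, $U\subseteq\Gamma(v)$, and a list configuration $\bl$ in which every vertex of
$K=\Gamma(v)\setminus U$ has a list of size at most two. Let $d$ be the number of vertices of $K$
with lists of size two. There are two randomized procedures:
\begin{itemize}
\item \generate{} outputs a \emph{ticket}, which specifies a list $\bl'(v)$ of at most two colors;
\item \decode{} takes the ticket and any $x\in\Omega$ compatible with $\bl$, and outputs
$x'\in\Omega$ with $x'(v)\in\bl'(v)$ and $x'=x$ outside $U\cup\{v\}$.
\end{itemize}
They have the following properties.
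\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:law} \textup{(\textbf{Correctness})} For each such $x$, over the randomness of both
procedures, $x'$ has law $P_{v,U}(x,\cdot)$.
\item\label{it:contract} \textup{(\textbf{Contraction})} If $U=\varnothing$, then
$\Pr[\,|\bl'(v)|=2\,]\le 3d/(3\Delta+1)$.
\item\label{it:time} \textup{(\textbf{Efficiency})} Both procedures take expected time
$\tO((|U|+1)\Delta)$. For \decode{}, this holds for every ticket and every $x$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. Set
\[
z=|U|,\qquad \lambda=\frac{2}{3\Delta+1}\ge\frac1m,\qquad \eps=1-(1-\lambda)^z .
\]
We will see that $\eps$ bounds the probability that refreshing $U$ places a given color on $U$.
We have
\begin{equation}\label{eq:eps}
1-\eps=\Bigl(\frac{3\Delta-1}{3\Delta+1}\Bigr)^{z}\ge\frac{3\Delta-z}{3\Delta+z}\ge\frac12 .
\end{equation}
The last step uses $z\le\Delta$. The middle step follows by induction on $z$, since with $D=3\Delta$,
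\[
\frac{D-z}{D+z}\cdot\frac{D-1}{D+1}=\frac{D(D-z-1)+z}{D(D+z+1)+z}\ge\frac{D-z-1}{D+z+1}.
\]

\subsection{Generating stage}

Only the lists of vertices in $K$ are used. Call such a list an \emph{isolated pair} if it has size
two and is disjoint from the lists of all other vertices of $K$. A color $c$ is
\begin{itemize}
\item \emph{free} if it lies in none of these lists;
\item \emph{blocked} if one of these lists is $\{c\}$;
\item \emph{paired} if it lies in an isolated pair;
\item \emph{contested} otherwise.
\end{itemize}
Let $C$ be the set of free colors, so $|C|\ge q-2\Delta>0$. If there are $k$ isolated pairs and
$\ell$ contested colors, then
\begin{equation}\label{eq:count}
\ell\le\tfrac32(d-k).
\end{equation}
Indeed, let each contested color split one unit of charge equally among the vertices of $K$ whose
lists contain it. Only the $d-k$ vertices with non-isolated lists of size two receive charge. Each of
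them shares a color with another vertex and gets at most $1/2$ from that color, hence at most $3/2$
in all.

\medskip
\noindent\textbf{Procedure \generate.}
Draw a \emph{fallback} color $f$ uniformly from $C$. Independently, draw one of the following
tickets, and record $f$ on it.
\[
\begin{array}{l|c|c}
\text{ticket}&\text{probability}&\bl'(v)\\ \hline
\text{\emph{pair} $\{a,b\}$, for each isolated pair}&(\tfrac12-\eps)/m&\{a,b\}\\
\text{\emph{proposal} $s$, for each color $s$}&w(s)/m&\{s,f\}\\
\text{\emph{blank}}&\text{the remainder}&\{f\}
\end{array}
\qquad
w(s)=\begin{cases}
0&s\text{ blocked},\\
\eps&s\text{ free},\\
\frac12+\eps&s\text{ paired},\\
1&s\text{ contested}.
\end{cases}
\]
The weights are chosen so that each paired or contested color lies in $\bl'(v)$ with probability
exactly $1/m$.

\begin{lemma}\label{lem:budget}
The pair and proposal tickets have total probability at most
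$\bigl(\frac32d+\eps(q-d)\bigr)/m\le1$. Thus \generate{} is well defined.
\end{lemma}

\begin{proof}
Their probabilities are nonnegative by~\eqref{eq:eps}. By $|C|\le q-2k-\ell$ and~\eqref{eq:count},
their sum times $m$ is
\[
\eps|C|+\bigl(\tfrac32+\eps\bigr)k+\ell
\le\eps q+\bigl(\tfrac32-\eps\bigr)k+(1-\eps)\ell
\le\eps q+\bigl(\tfrac32-\eps\bigr)d=\tfrac32d+\eps(q-d).
\]
This is at most $m=q-\Delta$ exactly when $(1-\eps)(q-d)\ge\Delta+d/2$. Since $d\le\Delta-z$, we have
$q-d\ge(3\Delta+z)/2$. So~\eqref{eq:eps} gives $(1-\eps)(q-d)\ge(3\Delta-z)/2\ge\Delta+d/2$.
\end{proof}

\subsection{Decoding stage}

Fix $x\in\Omega$ compatible with $\bl$. The set $x(K)$ contains every blocked color, no free color,
and exactly one color of each isolated pair.

Let $Y$ be the random coloring obtained from $x$ by refreshing $U$. It agrees with $x$ on $K$.
Write $h(y)=m/|A_y(v)|$, which lies in $[1/2,1]$ by~\eqref{eq:available}. Let $p(c)$ be the
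probability that $P_{v,U}$, started at $x$, gives $v$ the color $c$. Then $p(c)=0$ for $c\in x(K)$,
and for $c\notin x(K)$,
\begin{equation}\label{eq:p}
m\,p(c)=\E\bigl[h(Y)\one_{c\notin Y(U)}\bigr]=\theta-r(c),
\qquad\text{where }\theta=\E[h(Y)],\quad r(c)=\E\bigl[h(Y)\one_{c\in Y(U)}\bigr].
\end{equation}
One refresh gives an unbiased estimate of $\theta$. For $r(c)$ we need an unbiased estimate that
never exceeds~$\eps$.

\begin{lemma}\label{lem:estimate}
For every color $c$ we have $\Pr[c\in Y(U)]\le\eps$. Moreover, a random variable $R_c\in[0,\eps]$
with mean $r(c)$ can be sampled in expected time $\tO((z+1)\Delta)$.
\end{lemma}

\begin{proof}
If $U=\varnothing$, take $R_c=0$. Otherwise, implement the refresh as follows. Mark the vertices of
$U$ independently with probability $\lambda$. When the turn of $u\in U$ comes, let $A$ be its current
set of available colors. If $u$ is marked and $c\in A$, give it the color $c$ with probability
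$1/(\lambda|A|)\le1$. In all remaining cases give it a uniform color from $A\setminus\{c\}$.
The mark of $u$ is independent of the earlier updates, so the new color is uniform on $A$, as it
should be.

The event $\mathcal{M}$ that some vertex is marked has probability $\eps$, and it contains the event
$c\in Y(U)$. This proves the first claim. It also shows that
$r(c)=\eps\,\E[h(Y)\one_{c\in Y(U)}\mid\mathcal{M}]$. So run the refresh once conditioned on
$\mathcal{M}$, and return $R_c=\eps\,h(Y)\one_{c\in Y(U)}$. To condition, redraw the marks until
$\mathcal{M}$ holds, which takes $1/\eps\le1/\lambda=O(\Delta)$ attempts on average.
\end{proof}

\noindent\textbf{Procedure \decode.}
All refreshes below start from $x$ and use independent coins.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item \emph{Select a color $c^*$ for $v$.}
\begin{itemize}
\item On a pair ticket, select the color of the pair that is not in $x(K)$.
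\item On a blank ticket, or on a proposal $s\in x(K)$, fall back to $f$.
\item On a proposal $s\notin x(K)$, sample $R_s$ and a refresh $Y'$, and set
\[
Z=\begin{cases}R_s&\text{if $s$ is free},\\ R_s+1-h(Y')&\text{otherwise}.\end{cases}
\]
Fall back to $f$ with probability $Z/w(s)$, and otherwise select $s$.
\end{itemize}
\item \emph{Sample $U$ given $c^*$.} Draw a refresh $Y$ and accept it with probability
$h(Y)\one_{c^*\notin Y(U)}$. Repeat until one is accepted, and output it with $v$ recolored $c^*$.
\end{enumerate}
In Step~1 we have $0\le Z\le w(s)$, because $0\le R_s\le\eps\le1/2$ and $0\le1-h\le1/2$.
The selected color always lies in $\bl'(v)\setminus x(K)$. Hence the output is a proper coloring of
the form required in Lemma~\ref{lem:coupling}.

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
\textbf{Part~\ref{it:law}.}
We first show that $\Pr[c^*=c]=p(c)$ for every color $c$. Both sides vanish for $c\in x(K)$.

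Suppose that $c\notin x(K)$ is paired or contested. It is listed with probability $1/m$, and it is
then selected unless it was proposed and we fell back. By~\eqref{eq:p},
\[
\Pr[c^*=c]=\frac1m-\frac{w(c)}m\cdot\frac{r(c)+1-\theta}{w(c)}=\frac{\theta-r(c)}m=p(c).
\]

Suppose that $c$ is free. Let $\varphi$ be the probability of falling back. That event is independent
of $f$, so
\[
\Pr[c^*=c]=\frac{\eps-r(c)}m+\frac{\varphi}{|C|}
=p(c)+\Bigl(\frac{\eps-\theta}m+\frac{\varphi}{|C|}\Bigr).
\]
The term in parentheses is the same for all free colors. The two distributions agree on all other
colors and both have total mass one, so this term is zero.

Given $c^*=c$, each round of Step~2 accepts with probability $m\,p(c)$, by~\eqref{eq:p}. Therefore
the probability of selecting $c$ and accepting the coloring $y$ is
\[
p(c)\cdot\frac{\Pr[Y=y]\,h(y)\,\one_{c\in A_y(v)}}{m\,p(c)}
=\Pr[Y=y]\cdot\frac{\one_{c\in A_y(v)}}{|A_y(v)|}.
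\]
This is the joint law of a refresh of $U$ followed by a Glauber update at $v$.

\smallskip\noindent\textbf{Part~\ref{it:contract}.}
Here $\eps=0$. By Lemma~\ref{lem:budget}, the ticket is non-blank with probability at most
$3d/(2m)\le3d/(3\Delta+1)$.

\smallskip\noindent\textbf{Part~\ref{it:time}.}
Sorting the at most $2\Delta$ listed colors classifies them. A ticket is then drawn by choosing its
kind, with proposals split by color class, and then a uniform ticket of that kind. A refresh,
together with evaluating $h$ and undoing the changes, costs $\tO((z+1)\Delta)$. Step~1 uses at most
two refreshes. Step~2 uses at most four on average, since by Lemma~\ref{lem:estimate} each round
accepts with probability at least $(1-\eps)/2\ge1/4$. Finally, $\eps$ is a rational number with
$\tO(z+1)$ bits, so exact arithmetic with it fits within the same bound.
\end{proof}

\section{CFTP for \texorpdfstring{$q$}{q}-Colorings with \texorpdfstring{$q>2.5\Delta$}{q > 2.5 Delta}}

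\subsection{Algorithm overview}

We use the following standard form of CFTP~\cite{PW96,BC20}.

\begin{lemma}\label{lem:cftp}
Let $F_1,F_2,\dots$ be i.i.d.\ random maps $\Omega\to\Omega$ such that $F_1(X)\sim\pi$ when
$X\sim\pi$ is independent of $F_1$. Let $J$ be an almost surely finite random index such that $F_J$
is constant, with value $\omega$. Then $F_1\circ\dots\circ F_{J-1}(\omega)$ has law $\pi$.
\end{lemma}

\begin{proof}
Take $X\sim\pi$ independent of the maps. For each $t$, the coloring $F_1\circ\dots\circ F_t(X)$ has
law $\pi$, and it equals $F_1\circ\dots\circ F_{J-1}(\omega)$ whenever $J\le t$. Let $t\to\infty$.
\end{proof}

\subsection{Construction of the global grand coupling}

Let $v_1,\dots,v_n$ be the vertices in order. The operation $\textsc{Update}(v,U)$ runs \generate{}
on the current lists, stores the ticket with the lists it was drawn from, and replaces $\bl(v)$ by
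$\bl'(v)$. Start from $\bl(v)=[q]$ for all $v$, and run two phases.
\begin{description}
\item[Phase I] For $i=1,\dots,n$, run $\textsc{Update}(v_i,U_i)$, where
$U_i=\Gamma(v_i)\cap\{v_{i+1},\dots,v_n\}$.
\item[Phase II] Perform $T=\lceil(3\Delta+1)\ln(2n)\rceil$ sweeps, each running
$\textsc{Update}(v_i,\varnothing)$ for $i=1,\dots,n$.
\end{description}
In every call, the neighbors outside $U$ have already received lists of size at most two, so
Lemma~\ref{lem:coupling} applies. We say that the run \emph{succeeds} if all final lists are
singletons. This depends on the tickets alone.

Attach to each ticket an independent sequence of coins for \decode{}, to be shared by all inputs and
drawn only when needed. Define $F(x)$ by decoding the tickets in order, starting from $x\in\Omega$.

\begin{lemma}[Validity]\label{lem:valid}
Almost surely, $F(x)$ is defined and compatible with the final lists for every $x\in\Omega$.
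If $X\sim\pi$ is independent of $F$, then $F(X)\sim\pi$.
\end{lemma}

\begin{proof}
Every $x$ is compatible with the initial lists. An update changes colors only at $v$, whose new color
lies in its new list, and on $U$, where the lists are still $[q]$. So compatibility is maintained,
and each call to \decode{} is legal and halts almost surely.

Now condition on $X$ and on all tickets and coins preceding a given update. This fixes the lists and
the current coloring, and by Lemma~\ref{lem:coupling}\ref{it:law} the coloring then moves according
to $P_{v,U}$. The sequence of pairs $(v,U)$ is fixed in advance. Hence $F(X)$ arises from $X$ through
a fixed product of kernels, each preserving $\pi$.
\end{proof}

\begin{lemma}[Coalescence]\label{lem:coalesce}
The run succeeds with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\rho=3\Delta/(3\Delta+1)$, and count Phase~I as sweep $0$. We show by induction over the updates
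that a list produced in sweep $t$ has size two with probability at most $\rho^t$. This is trivial for
$t=0$. When $v$ is updated in sweep $t\ge1$, the list of each neighbor was produced in sweep $t-1$ or
$t$, so $\E[d]\le\Delta\rho^{t-1}$. By Lemma~\ref{lem:coupling}\ref{it:contract}, the new list has
size two with probability at most $3\,\E[d]/(3\Delta+1)\le\rho^t$.

By a union bound, the run fails with probability at most $n\rho^T\le ne^{-T/(3\Delta+1)}\le1/2$.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generate the tickets of independent copies $F_1,F_2,\dots$ of $F$, stopping at the first index $J$
whose run succeeds. By Lemma~\ref{lem:valid}, $F_J$ is constant, and its value $\omega$ can be read
off its final lists. Output $F_1\circ\dots\circ F_{J-1}(\omega)$. Lemma~\ref{lem:coalesce} gives
$\E[J]\le2$, and by Lemmas~\ref{lem:cftp} and~\ref{lem:valid} the output has law $\pi$.

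By Lemma~\ref{lem:coupling}\ref{it:time}, generating the tickets of one map takes expected time
\[
n\cdot\tO(\Delta^2)+Tn\cdot\tO(\Delta)=\tO(n\Delta^2).
\]
The same bound holds for evaluating one map, whatever its tickets and its input. The algorithm
generates $J$ maps and evaluates $J-1$ of them, so its expected running time is $\tO(n\Delta^2)$.
\end{proof}

\begin{remark}[Tail of the running time]
As in~\cite{DLYZ26}, the running time has an exponential tail. Every unbounded loop within a
generation or an evaluation repeats independent trials. So from any moment, the expected time to
finish the current one of these $2J-1$ tasks is at most some $t_0=\tO(n\Delta^2)$. By Markov's
inequality, each time window of length $2t_0$ completes a task with conditional probability at least
$1/2$. Since $\Pr[J>j]\le2^{-j}$, the running time exceeds $jt_0$ with probability
$O(e^{-\Omega(j)})$.
\end{remark}

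\section{Conclusion}

A bounding chain does not have to track every update that it simulates. Leaving the updates of
unprocessed neighbors unrecorded lets one coupling serve for both phases, and gives a CFTP sampler
for every $q>2.5\Delta$. The constant $2.5$ comes from the factor $3/2$ in~\eqref{eq:count}, which is
attained by the neighborhoods used in the lower bound of~\cite{DLYZ26}. That bound concerns updates
of a single vertex. It would be interesting to know whether coupling several updates jointly, as we
do in Phase~I, can also reduce the number of colors needed in Phase~II.

\end{document}
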